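\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eee}{\varepsilon}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Bb}{\overline{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Local density for arbitrary kernels]{Local density of stationary functions for nonlocal operators with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary functions of the Caputo derivative and of the fractional Laplacian are locally dense in $C^k$. We determine which L\'evy operators have this property. Density fails in a ball exactly when the symbol is a quotient of Fourier transforms of two distributions supported in that ball. In particular, density holds in every ball if the kernel has no exponential moment, with no assumption of regularity, symmetry or homogeneity. For measurable kernels comparable to a power, a $C^r$ function is approximated within $\eee$ by a stationary function of size $\exp(C\eee^{-2/r})$, and the exponent is optimal in this class. On the line, and for rotation invariant operators, we compute the size of the ball at which density is lost. For completely monotone memory kernels the answer is a M\"untz condition on the relaxation rates.
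\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Derivatives with memory and operators with long-range interactions are standard tools in viscoelasticity, anomalous diffusion and probability. The best known ones, the Caputo derivative and the fractional Laplacian, are built on an exact power law. Many kernels of interest are different. They may be tempered, truncated, made of discrete relaxation modes, or only known to lie between two multiples of a power (see \cite{Ko11} and \cite{CS09}).

Exact power laws produce a flexibility that has no counterpart for differential equations. Dipierro, Savin and Valdinoci \cite{DSV17} discovered that every smooth function is locally a limit of $s$-harmonic functions, and Bucur \cite{B17} proved the same for functions with vanishing Caputo derivative. These results were extended to higher orders and to sums of local and fractional operators in \cite{DSV19,Kr19,CDV20,CDV19}. Ghosh, Salo and Uhlmann \cite{GSU20} derived density from unique continuation and used it to solve the fractional Calder\'on problem. R\"uland and Salo \cite{RS20a} showed that, for the fractional Laplacian, an error $\eee$ can be reached with data of size $\exp(C\eee^{-\mu})$ for some $\mu>0$. Symbols with a branch point and certain stable operators are treated in \cite{RS20b,GR20,CGR22}. Recently, Berger and Schilling \cite{BS26} characterized a related property of L\'evy operators, namely unique continuation from open sets.

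The approximation theorems just mentioned use a special structure, such as a scaling law, an extension problem or an explicit continuation of the symbol. So they leave open which feature of a nonlocal operator is responsible for density, and whether density survives when the kernel is multiplied by a measurable function with values in $[1,2]$. In this paper we answer these questions for translation invariant operators.

We denote by $B_R$ the open ball of radius $R$ centered at the origin of $\R^n$, and we write $\widehat w(\xi):=\langle w,e^{ix\cdot\xi}\rangle$. Functions are complex valued. When the data are real, real solutions are obtained by taking real parts.

\begin{defn}
A kernel is a nonzero distribution $\kappa$ on $\R^n$ which is the sum of a compactly supported distribution and a finite complex measure. Its operator and its symbol are
\[ Lu(x):=\langle\kappa,u(x+\cdot)\rangle,\qquad \psi:=\widehat\kappa .\]
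We call $L$ locally solvable if for every $\rho>0$ there is a compactly supported distribution $E$ such that $LE=\delta_0$ in $B_\rho$.
\end{defn}

The symbol is continuous and grows at most polynomially. If $u\in C_c^\infty(\R^n)$ and $w$ is a compactly supported distribution, then
\begin{equation}\label{transp}
\langle w,Lu\rangle=\langle\kappa*w,u\rangle .
\end{equation}
With $w\in C_c^\infty(\R^n)$, the same formula defines $Lu$ when $u$ is a bounded function or a compactly supported distribution.

Our main examples are the \emph{L\'evy operators}, that is, the nonzero operators of the form
\[ Lu(x)=-\operatorname{tr}\big(AD^2u(x)\big)+b\cdot\nabla u(x)+\int_{\R^n\setminus\{0\}}\big(u(x)-u(x+y)+y\cdot\nabla u(x)\mathbf 1_{|y|<1}\big)\,d\nu(y),\]
where $A$ is a nonnegative symmetric matrix, $b\in\R^n$, and $\nu$ is any nonnegative measure with $\int\min\{1,|y|^2\}\,d\nu<\infty$. They include the derivatives with memory
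\begin{equation}\label{memory}
D_a^Ku(x):=\int_a^xu'(t)K(x-t)\,dt,
\end{equation}
where $K\not\equiv0$ is nonincreasing on $(0,\infty)$, integrable near zero and vanishing at infinity. Indeed, if $u\in C_c^\infty(\R)$ and the initial point $a$ lies to the left of its support, then $D_a^Ku(x)=-\int_0^\infty(u(x)-u(x-y))\,dK(y)$. The Caputo derivative is the case $K(t)=t^{-s}/\Gamma(1-s)$.

\begin{defn}
We say that $L$ has the density property in $B_R$ if for every $k\in\N_0$, $f\in C^k(\Bb_R)$ and $\eee>0$ there is $u\in C_c^\infty(\R^n)$ such that
\[ Lu=0\ \text{ in }\Bb_R\qquad\text{and}\qquad\|u-f\|_{C^k(\Bb_R)}<\eee .\]
\end{defn}

Let $PW_R$ be the space of the Fourier transforms of the distributions supported in $\Bb_R$. Let $\QQ_R$ be the set of continuous functions $\psi$ such that $\psi G=F$ on $\R^n$ for some $F,G\in PW_R$ with $G\not\equiv0$. Our first result identifies the only obstruction to density.

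\begin{thm}\label{main}
\textup{(i)} A locally solvable operator has the density property in $B_R$ if and only if its symbol does not belong to $\QQ_R$.

\textup{(ii)} Every L\'evy operator is locally solvable. It has the density property in every ball if
\begin{equation}\label{heavy}
\int_{|y|\ge1}e^{\delta|y|}\,d\nu(y)=\infty\qquad\text{for all }\delta>0.
\end{equation}
\end{thm}

In \eqref{heavy} the measure may be atomic, one-sided or carried by a line. For \eqref{memory}, it is enough that $K$ does not decay exponentially. When the tail is comparable to a power, we also find the optimal cost of the approximation.

\begin{thm}\label{cost}
Let $\alpha\in(0,2)$ and let $r\ge1$ be an integer.

\textup{(i)} Let $L$ be a L\'evy operator such that, for some $\Lambda\ge1$,
\begin{equation}\label{power}
\Lambda^{-1}|\xi|^\alpha\le\int\big(1-\cos(y\cdot\xi)\big)\,d\nu(y)\le\Lambda|\xi|^\alpha\qquad\text{for }|\xi|\le1,
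\end{equation}
and let $k\in\N_0$. There is $C=C(L,k,r)$ with the following property. If $\|f\|_{C^{k+r}(\Bb_1)}\le1$ and $\eee\in(0,1)$, then some $u\in C_c^\infty(\R^n)$ satisfies
\[ Lu=0\ \text{ in }\Bb_1,\qquad\|u-f\|_{C^k(\Bb_1)}\le\eee,\qquad\|u\|_{L^\infty(\R^n)}\le\exp\big(C\eee^{-2/r}\big).\]

\textup{(ii)} In every dimension there are a radial function $J$, comparable to $|y|^{-n-\alpha}$ on $\R^n\setminus\{0\}$, and a constant $c>0$ such that the operator with $A=0$, $b=0$ and $d\nu=J\,dy$ has the following property. For every small $\eee$ there is $f$ with $\|f\|_{C^r(\Bb_1)}\le1$ such that all bounded functions $u$ with $Lu=0$ and $|u-f|\le\eee$ in $B_1$ satisfy
\[ \|u\|_{L^\infty(\R^n)}\ge\exp\big(c\,\eee^{-2/r}\big).\]
\end{thm}

Condition \eqref{power} holds for every measurable density comparable to $|y|^{-n-\alpha}$, hence in the whole class of linear operators of Caffarelli and Silvestre \cite{CS09}. It also holds for all nondegenerate stable operators, and for \eqref{memory} when $K(t)$ is comparable to $t^{-\alpha}$ for large $t$. To our knowledge, even qualitative density was not known for general measurable kernels of this kind.

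For light tails, density can hold in small balls and fail in large ones. To locate the transition we need two notions from function theory. A meromorphic function $\varphi\not\equiv0$ on $\C$ is of \emph{bounded type} if, in each of the half-planes $\pm\im z>0$, it is a quotient of two bounded holomorphic functions. Its \emph{mean types}
\[ h_\pm(\varphi):=\lim_{t\to\infty}\frac2{\pi t}\int_0^\pi\log|\varphi(te^{\pm i\vartheta})|\,\sin\vartheta\,d\vartheta \]
then exist and are finite, and they add when functions are multiplied (see \cite[Chapter 1]{dB68}). The \emph{Beurling--Malliavin density} of a sequence $Z=(z_j)$ of nonzero complex numbers is
\[ D(Z):=\inf\Big\{d>0\ :\ \sum_j\Big|\frac1{z_j}-\frac d{n_j}\Big|<\infty\ \text{ for some distinct nonzero integers }n_j\Big\},\]
with $\inf\emptyset=\infty$. Finite sequences have density zero.

\begin{defn}
Let $\varphi\not\equiv0$ be continuous on $\R$. If $\varphi$ extends to a meromorphic function of bounded type, with poles $Z$ listed with multiplicity, its critical length is
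\[ \ell(\varphi):=2\pi D(Z)+\max\{h_+(\varphi),0\}+\max\{h_-(\varphi),0\}.\]
Otherwise we set $\ell(\varphi):=\infty$. We also set $\ell(0):=0$.
\end{defn}

\begin{thm}\label{length}
Let $L$ be locally solvable, and put $\psi_\theta(z):=\psi(z\theta)$ for $z\in\R$ and $|\theta|=1$.

\textup{(i)} If $2R<\ell(\psi_\theta)$ for some $\theta$, then $L$ has the density property in $B_R$.

\textup{(ii)} If $n=1$ or $\psi$ is radial, and $2R>\ell(\psi_{e_1})$, then $L$ does not have the density property in $B_R$.

\textup{(iii)} Let $n=1$, $2R>\ell(\psi)$ and $I:=\big[-R-\min\{h_+(\psi),0\},\,R+\min\{h_-(\psi),0\}\big]$. A smooth function $f$ is a limit in $C^\infty([-R,R])$ of functions $u\in C_c^\infty(\R)$ with $Lu=0$ in $[-R,R]$ if and only if $f|_I$ lies in the closed span in $C^\infty(I)$ of the functions $x^je^{i\zeta x}$. Here $\zeta$ runs over the complex zeros of $\psi$, and $j\in\N_0$ is less than the multiplicity of $\zeta$.
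\end{thm}

For anisotropic light tails in dimension $n\ge2$, and at the critical length itself, the criterion of Theorem \ref{main} still applies, but we do not have a formula of this kind. For the completely monotone kernels used in linear viscoelasticity and in \cite{Ko11}, the answer does not depend on the interval.

\begin{cor}\label{muntz}
Let $K(t)=\int_{(0,\infty)}e^{-\lambda t}\,d\mu(\lambda)$, where $\mu\ne0$ is a nonnegative measure with $\int(1+\lambda)^{-1}d\mu<\infty$. If $\mu$ is purely atomic and its atoms $\lambda_j$ satisfy $\sum_j1/\lambda_j<\infty$, then the operator \eqref{memory} has the density property in no interval. In all other cases it has the density property in every interval.
\end{cor}

\bigskip
We close this introduction with the classical results that we use. By the Paley--Wiener--Schwartz theorem, $PW_R$ consists of the entire functions with $|G(\zeta)|\le C(1+|\zeta|)^Ce^{R|\im\zeta|}$ for some $C$. The dual of $C^\infty(\Bb_R)$ is the space of distributions supported in $\Bb_R$ (see \cite[Theorems 7.3.1 and 2.3.10]{H90}). The next statement collects Krein's theorem and its standard complements (see \cite[Chapter 1]{dB68} and \cite[Lectures 16 and 17]{Le96}).

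\begin{thm}\label{krein}
An entire function $G\not\equiv0$ on $\C$ is of bounded type if and only if it has exponential type and $\int_\R(1+x^2)^{-1}\log^+|G(x)|\,dx<\infty$. In this case the following hold.

\textup{(a)} For every $\eee>0$ we have $|G(z)|\le C_\eee\exp\big(h_\pm(G)|\im z|+\eee|z|\big)$ when $\pm\im z\ge0$. If $G$ has exponential type zero, then $h_\pm(G)=0$.

\textup{(b)} If $G$ grows at most polynomially on $\R$, then $G=\widehat w$ for a distribution $w$ whose support has convex hull $[-h_+(G),h_-(G)]$.
\end{thm}

We state the theorem of Beurling and Malliavin \cite{BM67} in the form given to it by Redheffer (see \cite{Re77}).

\begin{thm}\label{BM}
Let $Z$ be a sequence in $\C\setminus\{0\}$ with no accumulation point in $\C$. The infimum of the lengths of the compact intervals supporting a distribution $w\ne0$ such that $\widehat w$ vanishes on $Z$, with multiplicity, is $2\pi D(Z)$.
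\end{thm}

The last result is a special case of the Logvinenko--Sereda theorem (see \cite{Kov01}).

\begin{thm}\label{LS}
Let $S\subset\R^n$ be measurable, and suppose that finitely many translates of $S$ cover $\R^n$. For every $\rho>0$ there is $C$ such that $\|\widehat w\|_{L^2(\R^n)}\le C\|\widehat w\|_{L^2(S)}$ for all $w\in L^2(\R^n)$ supported in $B_\rho$.
\end{thm}

\section{Strategy of the proof}

The proofs in \cite{DSV17} and \cite{B17} prescribe finitely many derivatives of a stationary function at a point and then rescale it. For a general kernel rescaling changes the operator, so we argue by duality, as in \cite{GSU20}. The obstruction is then a distribution $w$ such that both $w$ and $\kappa*w$ are supported in the ball. The idea of excluding such a $w$ by the Paley--Wiener theorem, when the symbol has a branch point, comes from \cite[Lemma 3.5.4]{I90} and is used in \cite{RS20b,GR20,CGR22}. Related arguments appear in the control theory of equations with memory \cite{IP09}. For a rough kernel no continuation of the symbol is available. We use instead the sign of $\nu$ and the size of the symbol at small real frequencies.

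The steps are the following.
\begin{itemize}
\item In Section \ref{sfund} we construct local fundamental solutions. They turn approximate solutions into exact, smooth and compactly supported ones, without any regularity theory for $L$.
\item In Section \ref{smain} we find all the linear constraints satisfied by stationary functions, and we prove Theorem \ref{main}. A constraint makes the symbol analytic at the origin along every line, and this forces an exponential moment.
\item In Section \ref{sstab} we make this argument quantitative. An approximate constraint at frequency $N$ makes the real part of the symbol close to a rational function of degree $O(N)$. Such a function behaves like a monomial outside $O(N)$ dyadic scales. It therefore cannot be comparable to $|\xi|^\alpha$ all the way down to $|\xi|=e^{-CN}$, and the discrepancy shows at precision $e^{-CN^2}$.
\item In Section \ref{scost} we deduce Theorem \ref{cost}. The lower bound comes from a symbol with one pair of poles at each small dyadic scale, in the spirit of Newman's rational approximation of $|x|$ \cite{N64}.
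\item In Section \ref{slength} we compute the shortest interval that carries a constraint, and we prove Theorem \ref{length} and Corollary \ref{muntz}.
\end{itemize}

In what follows $\varrho\in C_c^\infty(B_1)$ is even and nonnegative with integral one, and $\varrho_\eta(x):=\eta^{-n}\varrho(x/\eta)$.

\section{Existence of local fundamental solutions}\label{sfund}

In this section we show that all the operators of interest are locally solvable. We start with a sufficient condition.

\begin{lem}\label{solv}
Let $m>0$ be a continuous function on $\R^n$ with $m(\xi+\eta)\le(1+|\eta|)m(\xi)$. Suppose that

\textup{(a)} finitely many translates of $S:=\{|\psi|\ge m\}$ cover $\R^n$;

\textup{(b)} for every $\eee>0$ we can write $\kappa=\kappa'+\kappa''$, with $\kappa'$ compactly supported and $|\widehat{\kappa''}|\le\eee m$.

\noindent Then $L$ is locally solvable.
\end{lem}

\begin{proof}
Fix $\rho>0$ and let $w\in C_c^\infty(B_\rho)$. For each $\xi$, the function $\eta\mapsto\widehat w(\eta)\widehat\varrho(\eta-\xi)$ is the transform of a function supported in $B_{\rho+1}$. Theorem \ref{LS} gives
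\[ \int_{\R^n}|\widehat w(\eta)|^2|\widehat\varrho(\eta-\xi)|^2\,d\eta\le C\int_S|\widehat w(\eta)|^2|\widehat\varrho(\eta-\xi)|^2\,d\eta .\]
We multiply by $m(\xi)^2$ and integrate in $\xi$. Since $\int m(\xi)^2|\widehat\varrho(\eta-\xi)|^2d\xi$ is comparable to $m(\eta)^2$, we obtain
\begin{equation}\label{wLS}
\|m\widehat w\|_{L^2}\le C_\rho\|\psi\widehat w\|_{L^2}.
\end{equation}
We use (b) with $\eee=1/(2C_\rho)$, so that $\|\kappa''*w\|_{L^2}\le\frac12\|\kappa*w\|_{L^2}$. Let $B'$ be a ball containing $\Bb_\rho+\supp\kappa'$. Outside $B'$ we have $\kappa*w=\kappa''*w$, hence $\|\kappa*w\|_{L^2(\R^n)}\le2\|\kappa*w\|_{L^2(B')}$. As $m(\xi)\ge m(0)/(1+|\xi|)$, it follows from \eqref{wLS} that $\|w\|_{H^{-1}}\le C\|\kappa*w\|_{L^2(B')}$.

We apply this to $(1-\Delta)^jw$, with $2j-1>n/2$, and find
\[ |w(0)|\le C\|(1-\Delta)^j(\kappa*w)\|_{L^2(B')}.\]
By the Hahn--Banach theorem there is $g\in L^2(B')$ such that $w(0)=\int_{B'}g\,(1-\Delta)^j(\kappa*w)$ for all $w\in C_c^\infty(B_\rho)$. By \eqref{transp}, the distribution $E:=(1-\Delta)^j(g\mathbf 1_{B'})$ satisfies $LE=\delta_0$ in $B_\rho$.
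\end{proof}

\begin{lem}\label{classes}
The following operators are locally solvable:

\textup{(a)} all L\'evy operators;

\textup{(b)} the operators with symbol $P(\xi_0)+\psi_1(\xi_1)+\dots+\psi_q(\xi_q)$, where $q\ge1$, the $\xi_j$ are disjoint groups of variables, $P$ is a polynomial, and each $\psi_j$ is a nonzero multiple either of $|\xi_j|^{\alpha_j}$ with $\alpha_j\in(0,\infty)\setminus2\N$, or of $(i\xi_j)^{\alpha_j}$ with $\xi_j\in\R$ and $\alpha_j\in(0,\infty)\setminus\N$.
\end{lem}

\begin{proof}
(a) The symbol is negative definite, so $\sqrt{|\psi|}$ is even and subadditive (see \cite[\S7]{BF75}). Choose $\eta$ with $\psi(\eta)\ne0$ and let $m$ be the constant $|\psi(\eta)|/4$. From
\[ \sqrt{|\psi(\eta)|}\le\sqrt{|\psi(\xi+\eta)|}+\sqrt{|\psi(\xi)|}\]
we see that $\xi\in S$ or $\xi+\eta\in S$, for every $\xi$. The second hypothesis of Lemma \ref{solv} holds because $\nu(\R^n\setminus B_\rho)\to0$ as $\rho\to\infty$.

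(b) We take $m(\xi):=c\sum_{j=1}^q(1+|\xi_j|)^{-1}$, with $c$ small. In its own $n_j$ variables, the kernel of $\psi_j$ is homogeneous of degree $-n_j-\alpha_j$ and smooth away from the origin. If we cut it off smoothly at a large radius, the tail is small in $W^{1,1}(\R^{n_j})$. This gives the second hypothesis.

Given $\xi$, let $j\ge1$ minimize $|\xi_j|$. Let $e$ be a coordinate vector of the $j$-th group, or its opposite, with $e\cdot\xi_j\ge|\xi_j|/\sqrt n$. Then $|\xi_j+e|-|\xi_j|\ge1/\sqrt n$, and therefore
\[ |\psi(\xi+e)-\psi(\xi)|\ge|\psi_j(\xi_j+e)|-|\psi_j(\xi_j)|\ge c'(1+|\xi_j|)^{-1}\]
with $c'>0$ independent of $\xi$. If $c$ is small enough, one of $\xi$ and $\xi+e$ lies in $S$. So $2n+1$ translates of $S$ cover $\R^n$.
\end{proof}

Local solvability provides a solution formula. Given $R>0$, choose $E$ with $LE=\delta_0$ in $B_{2R+2}$, and $\chi\in C_c^\infty(B_{R+1/2})$ equal to one near $\Bb_R$. For $g\in C^\infty(\R^n)$ we set $Tg:=E*(\chi g)$. Then
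\begin{equation}\label{T}
Tg\in C_c^\infty(\R^n),\qquad LTg=g\ \text{ in }\Bb_R,\qquad\|Tg\|_{C^k(\R^n)}\le C_k\|g\|_{C^{k+j_0}(\Bb_{R+1/2})},
\end{equation}
where $j_0$ is the order of $E$.

\section{Proof of Theorem \ref{main}}\label{smain}

We denote by $\St_R$ the space of the functions $u\in C_c^\infty(\R^n)$ with $Lu=0$ in $\Bb_R$. The first lemma describes the constraints that they satisfy.

\begin{lem}\label{annih}
Let $L$ be locally solvable and let $v$ be a distribution supported in $\Bb_R$. Then $v$ vanishes on $\St_R$ if and only if $v=\kappa*w$ for a distribution $w$ supported in $\Bb_R$.
\end{lem}

\begin{proof}
If $v=\kappa*w$ and $u\in\St_R$, then $\langle v,u\rangle=\langle w,Lu\rangle=0$, since $Lu$ vanishes with all its derivatives on $\Bb_R$.

Conversely, suppose that $v$ vanishes on $\St_R$, and define a distribution $w$ by $\langle w,g\rangle:=\langle v,Tg\rangle$. If $g=0$ in $\Bb_R$, then $Tg\in\St_R$ by \eqref{T}. Hence $w$ is supported in $\Bb_R$. For any $u\in C_c^\infty(\R^n)$ we have $u-TLu\in\St_R$, and so
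\[ \langle v,u\rangle=\langle v,TLu\rangle=\langle w,Lu\rangle=\langle\kappa*w,u\rangle .\qedhere\]
\end{proof}

The second lemma restricts a quotient to a line, even if the denominator vanishes identically there.

\begin{lem}\label{slice}
If $\psi\in\QQ_R$ and $|\theta|=1$, then $\psi_\theta$ belongs to the one-dimensional class $\QQ_R$.
\end{lem}

\begin{proof}
Let $\psi G=F$ as in the definition of $\QQ_R$, and choose $\eta\in\R^n$ with $G(\eta)\ne0$. We expand
\[ G(z\theta+t\eta)=\sum_{j\ge0}t^jG_j(z),\qquad F(z\theta+t\eta)=\sum_{j\ge0}t^jF_j(z).\]
By Cauchy's estimates on $|t|=1$, all $G_j$ and $F_j$ belong to the one-dimensional space $PW_R$. Let $p$ be the first index with $G_p\not\equiv0$. For real $z$, the continuity of $\psi$ gives
\[ t^{-p}F(z\theta+t\eta)\to\psi_\theta(z)G_p(z)\qquad\text{as }t\to0\text{ in }\R .\]
Hence $F_j(z)=0$ for $j<p$, and $F_p(z)=\psi_\theta(z)G_p(z)$.
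\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Polynomials are dense in $C^k(\Bb_R)$, so the density property means that the restrictions of the elements of $\St_R$ are dense in $C^\infty(\Bb_R)$. By the Hahn--Banach theorem and Lemma \ref{annih}, it fails if and only if $\widehat v=\psi\widehat w$ for some $v\ne0$ and $w$, both supported in $\Bb_R$. In this identity $v\ne0$ is equivalent to $w\ne0$, because $\widehat w$ is entire and $\psi$ is nonzero on an open set. This proves (i).

(ii) Local solvability is Lemma \ref{classes}. Suppose that density fails in some ball. By (i) and Lemma \ref{slice}, each function $\psi_{e_l}$, $l=1,\dots,n$, has a meromorphic extension. Being continuous on $\R$, it is analytic at the origin.

Let $\nu_1$ be the restriction of $\nu$ to $\{|y|\ge1\}$. Since $\kappa+\nu_1$ is supported in $\Bb_1$, the function $\phi(z):=\int e^{izy_l}d\nu_1(y)$ is analytic at the origin too. A finite nonnegative measure whose transform is smooth at the origin has all its even moments, and they are given by the derivatives there (see \cite[Section 2.3]{Lu70}). Thus
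\[ \int y_l^{2j}\,d\nu_1=|\phi^{(2j)}(0)|\le C^{2j+1}(2j)!\qquad\text{for all }j\in\N_0 .\]
Summing in $j$, we get $\int\cosh(\delta y_l)\,d\nu_1<\infty$ for small $\delta>0$ and every $l$. As $e^{\delta|y|/n}\le2\sum_l\cosh(\delta y_l)$, condition \eqref{heavy} fails.
\end{proof}

The negative part of the theorem does not come from asking $u$ to be smooth or compactly supported. Let $\psi\in\QQ_R$, take $v$ and $w$ as above, and let $0<\eta<R'-R$. Testing the equation with $w*\varrho_\eta$, we see that every bounded solution of $Lu=0$ in $B_{R'}$ is annihilated by the nonzero function $v*\varrho_\eta\in C_c^\infty(B_{R'})$. So these solutions are not dense even in $L^1(B_{R'})$.

\section{A stability estimate for kernels with a power tail}\label{sstab}

Here we show that if $\kappa*w$ is small outside a ball, then the low frequencies of $w$ are small. The main step is a statement on entire functions of one variable. Its proof uses the maximal term of a power series, as in the Wiman--Valiron method \cite{Ha74}.

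\begin{lem}\label{entire}
Let $\alpha\in(0,2)$ and $A\ge1$. There are $C$ and $N_0$, depending only on $\alpha$ and $A$, with the following property. Let $\varphi$ be a real function with
\[ A^{-1}|x|^\alpha\le\varphi(x)\le A|x|^\alpha\qquad\text{for }|x|\le1/A .\]
Let $F,G$ be entire functions, real on $\R$, with $|F(z)|,|G(z)|\le Ae^{A|z|}$. If $N\ge N_0$ is an integer and $|\varphi G-F|\le e^{-CN^2}$ on $[-1/A,1/A]$, then $|G(z)|\le e^{-N}$ for $|z|\le N$.
\end{lem}

\begin{proof}
We argue by contradiction, assuming that $|G(z)|>e^{-N}$ for some $|z|\le N$. Throughout the proof $N$ is large in terms of $\alpha$ and $A$.

We first replace $F$ and $G$ by polynomials. Let $f_j$ and $g_j$ be their Taylor coefficients, which are real. For $j\ge1$ they are bounded by $A(eA/j)^j$. Setting $d:=\lceil e^4A\rceil N$, we get
\[ |f_j|,\,|g_j|\le Ae^{-3j}N^{-j}\qquad\text{for }j>d .\]
In particular $\sum_{j>d}|g_j|N^j\le e^{-N}/2$. So there is $j\le d$ with $|g_j|N^j\ge e^{-N}/(2d+2)\ge e^{-2N}$.

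Let $P$ and $Q$ be the Taylor polynomials of $F$ and $G$ of order $d+1$, and let
\[ \mu_P(t):=\max_{j\le d+1}|f_j|t^j,\qquad\mu_Q(t):=\max_{j\le d+1}|g_j|t^j .\]
For $0<|x|\le1$ we have
\begin{equation}\label{mulow}
|x|^\alpha\mu_Q(|x|)\ge e^{-2N}(|x|/N)^{d+2},
\end{equation}
and therefore
\begin{equation}\label{trunc}
|F(x)-P(x)|,\ |G(x)-Q(x)|\le Ae^{-3N}(|x|/N)^{d+2}\le Ae^{-N}|x|^\alpha\mu_Q(|x|).
\end{equation}

Next we find a range of scales on which $P$ and $Q$ behave like monomials. Fix $M>1$ with
\begin{equation}\label{M}
M^{\min\{\alpha,2-\alpha\}}>27A^2 .
\end{equation}
As functions of $\log t$, both $\log\mu_P$ and $\log\mu_Q$ are convex and piecewise affine, with slopes in $\{0,\dots,d+1\}$. Together they have at most $2d+2$ corners. (If $P\equiv0$, we count only the corners of $\log\mu_Q$ and take $p=0$ below.) Put $t_*:=A^{-1}(25M)^{-2d-3}$ and divide $[t_*,1/A]$ into $2d+3$ intervals whose endpoints have ratio $25M$. One of them, say $[t_0/5,5Mt_0]$, has no corner in its interior. On this interval $\mu_P(t)=|f_p|t^p$ and $\mu_Q(t)=|g_q|t^q$, with fixed $p$ and $q$.

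Let $t\in[t_0,Mt_0]$. The $q$-th term of $Q$ is maximal both at $5t$ and at $t/5$, so $|g_j|t^j\le5^{-|j-q|}|g_q|t^q$ for $j\le d+1$. The same argument applies to $P$. Summing in $j$, we obtain
\begin{equation}\label{monom}
|P(x)-f_px^p|\le\tfrac12|f_px^p|,\qquad|Q(x)-g_qx^q|\le\tfrac12|g_qx^q|\qquad\text{for }t_0\le|x|\le Mt_0 .
\end{equation}

Finally we compare $P/Q$ with $\varphi$ for real $x$ in this range. Since $|x|\ge t_*$, the right-hand side of \eqref{mulow} is at least $e^{-C'N^2}$, with $C'=C'(\alpha,A)$. We choose $C:=C'+1$. The hypothesis, \eqref{trunc} and \eqref{monom} then give
\[ |\varphi Q-P|\le(1+A+A^2)e^{-N}|x|^\alpha\mu_Q(|x|)\le\tfrac12\varphi|Q| .\]
Hence $\varphi/2\le P/Q\le3\varphi/2$. On the other hand, by \eqref{monom},
\[ \frac{P(x)}{Q(x)}=\frac{f_p}{g_q}\,x^{p-q}\,\omega(x),\qquad\tfrac13\le\omega(x)\le3 .\]
The quotient is positive at both $t_0$ and $-t_0$, so $p-q$ is even. Comparing its values at $t_0$ and at $Mt_0$, we find $M^{|p-q-\alpha|}\le27A^2$. This contradicts \eqref{M}.
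\end{proof}

\begin{lem}\label{stab}
Assume \eqref{power}, and let $\nu_1$ be the restriction of $\nu$ to $\{|y|\ge1\}$. There are $C$ and $N_0$ such that, for every $w\in L^1(B_2)$ extended by zero and every integer $N\ge N_0$,
\[ \sup_{|\xi|\le N}|\widehat w(\xi)|\le e^{-N/2}\|w\|_{L^1}+e^{CN^2}\|\nu_1*w\|_{L^1(\R^n\setminus B_3)} .\]
\end{lem}

\begin{proof}
We may assume that $\|w\|_{L^1}=1$. We set
\[ \delta:=\|\nu_1*w\|_{L^1(\R^n\setminus B_3)},\qquad v:=\nu_1(\R^n)\,w-\mathbf 1_{B_3}(\nu_1*w),\qquad\Psi:=\nu_1(\R^n)-\widehat{\nu_1},\]
so that $|\Psi\widehat w-\widehat v|\le\delta$ on $\R^n$. For a unit vector $\theta$ and $x\in\R$, let
\[ \varphi(x):=\re\Psi(x\theta),\qquad G(x):=|\widehat w(x\theta)|^2,\qquad F(x):=\re\big(\widehat v(x\theta)\overline{\widehat w(x\theta)}\big).\]
Since $|\widehat w|\le1$, we have $|\varphi G-F|\le\delta$. The functions $G$ and $F$ extend to entire functions, bounded by $e^{4|z|}$ and by $2\nu_1(\R^n)e^{5|z|}$ respectively. The region $|y|<1$ contributes $O(|\xi|^2)$ to the integral in \eqref{power}, so $\varphi$ is comparable to $|x|^\alpha$ near the origin. Thus Lemma \ref{entire} applies, with $A$ independent of $\theta$.

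If $\delta\le e^{-CN^2}$, that lemma gives $|\widehat w(x\theta)|^2\le e^{-N}$ for $|x|\le N$ and all $\theta$. If $\delta>e^{-CN^2}$, the claim follows from $|\widehat w|\le1$.
\end{proof}

\section{Proof of Theorem \ref{cost}}\label{scost}

The upper bound is the dual form of Lemma \ref{stab}. For the lower bound we build a function $w$ which shows that the factor $e^{CN^2}$ in that lemma is of the right order. In both proofs $N$ is a large integer and the constants do not depend on it.

\begin{proof}[Proof of Theorem \ref{cost}\,\textup{(i)}]
We extend $f$ to a function in $C_c^{k+r}(B_2)$ with norm at most $C$. Let $\Phi$ be a Schwartz function whose transform is supported in $B_1$ and equals one near the origin, and let $f_N:=f*N^n\Phi(N\cdot)$. Since the moments of $\Phi$ of positive order vanish,
\[ \|f_N-f\|_{C^k(\R^n)}\le CN^{-r},\qquad\|f_N\|_{C^{k+1}(\R^n)}\le C .\]
As $|\psi(\xi)|\le C(1+|\xi|^2)$, we can write $Lf_N(x)=\int_{B_N}e^{ix\cdot\xi}\sigma(\xi)\,d\xi$ with $\|\sigma\|_{L^1}\le CN^{n+2}$. By Lemma \ref{stab}, for all $w\in L^1(B_2)$,
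\[ \Big|\int w\,Lf_N\Big|\le CN^{n+2}\Big(e^{-N/2}\|w\|_{L^1}+e^{CN^2}\|\nu_1*w\|_{L^1(\R^n\setminus B_3)}\Big).\]
We apply the Hahn--Banach theorem to the subspace of $L^1(B_2)\times L^1(\R^n\setminus B_3)$ formed by the pairs $(w,\nu_1*w)$. It gives a function $g$ on $B_2$ and a function $h$ on $\R^n$, vanishing in $B_3$, such that
\[ \int w\,Lf_N=\int wg+\int(\nu_1*w)h,\qquad\|g\|_{L^\infty}\le CN^{n+2}e^{-N/2},\qquad\|h\|_{L^\infty}\le e^{CN^2}.\]
If $w\in C_c^\infty(B_2)$, then $\kappa*w=-\nu_1*w$ outside $B_3$. So by \eqref{transp} the identity above says that $L(f_N+h)=g$ in $B_2$.

Let $\eta:=N^{-r}$ and $u_1:=\varrho_\eta*(f_N+h)$. This function is smooth, all its derivatives are bounded, and it equals $\varrho_\eta*f_N$ in $B_2$. Hence $\|u_1-f\|_{C^k(\Bb_1)}\le CN^{-r}$. Let $T$ and $j_0$ be as in \eqref{T} with $R=1$. Then
\[ \|Lu_1\|_{C^{k+j_0}(\Bb_{3/2})}=\|\varrho_\eta*g\|_{C^{k+j_0}(\Bb_{3/2})}\le CN^{r(k+j_0)+n+2}e^{-N/2}\le N^{-r}.\]
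Let $u_2(x):=\chi(x/\rho)u_1(x)$, where $\chi\in C_c^\infty(\R^n)$ equals one on $B_1$ and $0\le\chi\le1$. The derivatives of $u_1$ are bounded and the tail of $\nu$ has finite mass, so $Lu_2\to Lu_1$ in $C^{k+j_0}(\Bb_{3/2})$ as $\rho\to\infty$. We fix $\rho>3$ so large that $\|Lu_2\|_{C^{k+j_0}(\Bb_{3/2})}\le2N^{-r}$.

By \eqref{T}, the function $u:=u_2-TLu_2\in C_c^\infty(\R^n)$ satisfies
\[ Lu=0\ \text{ in }\Bb_1,\qquad\|u-f\|_{C^k(\Bb_1)}\le CN^{-r},\qquad\|u\|_{L^\infty}\le e^{CN^2}.\]
We conclude by taking $N=\lceil C_1\eee^{-1/r}\rceil$, with $C_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}\,\textup{(ii)}]
Let $Y$ be the Bessel kernel, with $\widehat Y(\xi)=(1+|\xi|^2)^{-1}$. It is radial, positive and continuous away from the origin, and $Y(y)\le C|y|^{1-n}e^{-|y|/2}$. We set $Y_j(y):=2^{-jn}Y(2^{-j}y)$ and
\[ J(y):=|y|^{-n-\alpha}\mathbf 1_{|y|<1/4}+\sum_{j\ge0}2^{-\alpha j}Y_j(y).\]
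The series, multiplied by $|y|^{n+\alpha}$, equals $\sum_{j\ge0}|2^{-j}y|^{n+\alpha}Y(2^{-j}y)$. This is bounded, and for $|y|\ge1/4$ it is bounded away from zero. So $J$ is comparable to $|y|^{-n-\alpha}$. It follows that $\psi(\xi)\ge c|\xi|^\alpha$ and $\|\kappa*w\|_{L^1}\le C\|w\|_{W^{2,1}}$. Moreover, $\kappa+\sum_j2^{-\alpha j}Y_j$ is supported in $\Bb_{1/4}$.

Let $\phi\in C_c^\infty(B_{1/4})$ be the convolution of $4N$ copies of $\varrho_{1/(16N)}$. Placing at most one derivative on each factor, we get $\|\partial^\beta\phi\|_{L^1}\le(CN)^{|\beta|}$ for $|\beta|\le4N$. Also, $\widehat\phi(Ne_1)\ge\cos(1/16)^{4N}\ge e^{-N}$. We define
\[ Q(t):=\prod_{l=0}^{N-1}(t+4^{-l}),\qquad w:=Q(-\Delta)\phi,\qquad v:=\kappa*w .\]

We claim that $v$ is very small outside $B_1$. We have $\widehat{Y_j}(\xi)=4^{-j}/(|\xi|^2+4^{-j})$, and $t+4^{-j}$ divides $Q(t)-Q(-4^{-j})$. Hence $Y_j*w-Q(-4^{-j})\,Y_j*\phi$ is a differential operator applied to $\phi$, and it is supported in $B_{1/4}$. Now $Q(-4^{-j})=0$ for $j<N$, and $0<Q(-4^{-j})\le2^{-N(N-1)}$ for $j\ge N$. Therefore
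\begin{equation}\label{tail}
\|\partial^\beta v\|_{L^1(\R^n\setminus B_1)}\le C\,2^{-N(N-1)}(CN)^N\le e^{-N^2/2}\qquad\text{for }|\beta|\le N .
\end{equation}

Next we select a derivative of $v$ that oscillates at frequency at most $CN$. For $p\in\N_0$ let $a_p:=\max_{|\beta|=p}\|\partial^\beta v\|_{L^1(\R^n)}$. Then
\[ a_p\ge N^p|\widehat v(Ne_1)|\ge e^{-N}N^{2N+p}\ge1,\qquad a_N\le(CN)^{3N+2}.\]
So $a_N\le(CN)^Na_0$, and there is $p<N$ with $a_{p+1}\le CNa_p$. Let $V=\partial^\beta v$ attain the maximum $a_p$. It is a real function with $\|V\|_{L^1}\ge1$ and $\|\nabla V\|_{L^1}\le CN\|V\|_{L^1}$.

For a small constant $c_0$, the function $f_0:=\varrho_{c_0/N}*\operatorname{sign}V$ satisfies
\[ \int Vf_0\ge\|V\|_{L^1}-\|V-\varrho_{c_0/N}*V\|_{L^1}\ge\tfrac34\|V\|_{L^1}.\]
For a small constant $c_1$, the function $f:=c_1N^{-r}f_0$ has $\|f\|_{C^r(\R^n)}\le1$. Suppose that $u$ is bounded, with $Lu=0$ and $|u-f|\le c_1N^{-r}/4$ in $B_1$. Testing the equation with $\partial^\beta w$ gives $\int Vu=0$. Using \eqref{tail}, we obtain
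\[ \tfrac34c_1N^{-r}\|V\|_{L^1}\le\Big|\int V(f-u)\Big|\le\tfrac14c_1N^{-r}\|V\|_{L^1}+e^{-N^2/2}\big(1+\|u\|_{L^\infty}\big).\]
Hence $\|u\|_{L^\infty}\ge e^{N^2/4}$. Given a small $\eee$, it remains to take the largest $N$ with $\eee\le c_1N^{-r}/4$.
\end{proof}

\section{Proof of Theorem \ref{length} and of Corollary \ref{muntz}}\label{slength}

We begin by deciding when a function of one variable belongs to $\QQ_R$.

\begin{lem}\label{oned}
Let $\varphi$ be continuous on $\R$, with at most polynomial growth. If $\varphi\in\QQ_R$, then $2R\ge\ell(\varphi)$. If $2R>\ell(\varphi)$, then $\varphi\in\QQ_R$.
\end{lem}

\begin{proof}
We may assume that $\varphi\not\equiv0$. Suppose that $\widehat v=\varphi\widehat w$ for two nonzero compactly supported distributions, and let $[a_v,b_v]$ and $[a_w,b_w]$ be the convex hulls of their supports. By Theorem \ref{krein}, $\varphi$ extends to a meromorphic function of bounded type, and
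\begin{equation}\label{hull}
a_v=a_w-h_+(\varphi),\qquad b_v=b_w+h_-(\varphi).
\end{equation}
So the shortest interval containing both supports has length
\begin{equation}\label{both}
(b_w-a_w)+\max\{h_+(\varphi),0\}+\max\{h_-(\varphi),0\}.
\end{equation}
The function $\widehat w$ vanishes on the sequence $Z$ of the poles of $\varphi$, so $b_w-a_w\ge2\pi D(Z)$ by Theorem \ref{BM}. This proves the first claim.

Now let $2R>\ell(\varphi)$. Theorem \ref{BM} provides $w\ne0$ such that $\widehat w$ vanishes on $Z$ and the quantity \eqref{both} is less than $2R$. Then $\varphi\widehat w$ is entire, of bounded type, and grows at most polynomially on $\R$. By Theorem \ref{krein} it is the transform of a compactly supported distribution $v$. After a common translation, both $v$ and $w$ are supported in $[-R,R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
(i) This follows from Theorem \ref{main}\,(i) and Lemmas \ref{slice} and \ref{oned}.

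(ii) For $n=1$ we use Theorem \ref{main}\,(i) and Lemma \ref{oned}. Let $\psi$ be radial. By Lemma \ref{oned} we have $\psi_{e_1}G=F$, with $G\not\equiv0$ and $F$ in the one-dimensional space $PW_R$. Since $\psi_{e_1}$ is even, the even parts of $F$ and $G$ satisfy the same identity, and so do their odd parts multiplied by $z$. We may thus assume that $F$ and $G$ are even.

Then $F(\sqrt{\zeta\cdot\zeta})$ and $G(\sqrt{\zeta\cdot\zeta})$ are entire on $\C^n$. They belong to $PW_R$, because $|\sqrt{\zeta\cdot\zeta}|\le|\zeta|$ and $|\im\sqrt{\zeta\cdot\zeta}|\le|\im\zeta|$. Hence $\psi\in\QQ_R$.

(iii) By the Hahn--Banach theorem, it is enough to prove the following claim: a nonzero distribution $v$ supported in $[-R,R]$ vanishes on $\St_R$ if and only if $\supp v\subset I$ and $\widehat v$ vanishes, with multiplicity, at the zeros of $\psi$.

The ``only if'' part follows from Lemma \ref{annih} and \eqref{hull}. It also shows that $I$ has nonempty interior, since the pair $v,w$ found in Lemma \ref{oned} can be translated slightly inside $[-R,R]$.

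For the converse, the function $G:=\widehat v/\psi$ is entire and of bounded type. From $\supp v\subset I$ we get $h_\pm(G)=h_\pm(\widehat v)-h_\pm(\psi)\le R$. By Theorem \ref{krein},
\[ |G(z)|\le C_\eee e^{R|\im z|+\eee|z|}\qquad\text{for every }\eee>0 .\]
We have to show that $G\in PW_R$, and for this we use local solvability. For $t>0$ let $w_t$ and $\gamma_t$ be the Schwartz functions with transforms $G(\xi)e^{-t\xi^2}$ and $e^{-t\xi^2}$. Then $\kappa*w_t=v*\gamma_t$. For $|x|>R+\eee$, we move the contour in the inversion formula to the line $\im\xi=-\operatorname{sign}(x)\,(|x|-R-\eee)/(2t)$. This gives
\[ |w_t^{(j)}(x)|\le C_{j,\eee}\,t^{-1/2}\exp\Big(\frac{\eee^2-(|x|-R-\eee)^2}{4t}\Big),\qquad j\in\N_0 .\]
So, as $t\to0$, all the derivatives of $w_t$ tend to zero, uniformly and in $L^1$, outside any neighborhood of $[-R,R]$.

Let $LE=\delta_0$ in $B_{2R+3}$, with $E$ compactly supported, and let $\check E$ be the reflection of $E$. Then $\check E*\kappa=\delta_0+\tau$, where $\tau$ vanishes in $B_{2R+3}$. By the definition of a kernel, $\tau$ is bounded with respect to the norm of $C^j(\R)$ for some $j$. Hence $\tau*w_t\to0$ uniformly on $[-R-1,R+1]$, and
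\[ w_t=\check E*v*\gamma_t-\tau*w_t\longrightarrow\check E*v\qquad\text{as distributions on }(-R-1,R+1).\]
Altogether, $w_t$ converges as a tempered distribution to some $w$ supported in $[-R,R]$, and $\widehat w=G$. Thus $v=\kappa*w$, and $v$ vanishes on $\St_R$ by Lemma \ref{annih}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{muntz}]
The symbol is
\[ \psi(z)=\int_{(0,\infty)}\frac{iz}{iz+\lambda}\,d\mu(\lambda),\]
and this formula defines a holomorphic function on $\C\setminus i[0,\infty)$.

Suppose that $\ell(\psi)<\infty$. Then $\psi$ is meromorphic on $\C$. By the Stieltjes inversion formula, $\mu$ is purely atomic and each atom $\lambda_j$ gives a pole $i\lambda_j$. Since $|(i\lambda_j)^{-1}-x|\ge1/\lambda_j$ for every real $x$, the finiteness of $D(Z)$ implies that $\sum_j1/\lambda_j<\infty$.

Conversely, let $\mu=\sum_j\mu_j\delta_{\lambda_j}$ with $\sum_j1/\lambda_j<\infty$. Then $\sum_j\mu_j/\lambda_j<\infty$ as well. The functions
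\[ G(z):=\prod_j\Big(1+\frac{iz}{\lambda_j}\Big),\qquad F(z):=\psi(z)G(z)=iz\sum_j\frac{\mu_j}{\lambda_j}\prod_{l\ne j}\Big(1+\frac{iz}{\lambda_l}\Big)\]
are entire of exponential type zero. On the real axis $|G|\ge1$ and $|F(x)|\le C|x||G(x)|$, while
\[ \int_\R\frac{\log|G(x)|}{1+x^2}\,dx=\pi\sum_j\log\Big(1+\frac1{\lambda_j}\Big)<\infty .\]
By Theorem \ref{krein}, $\psi$ is of bounded type and $h_\pm(\psi)=0$. The choice $n_j=j^2$ shows that $D(Z)=0$. Hence $\ell(\psi)=0$.

So $\ell(\psi)$ is zero in the case described in the statement, and infinite in all the others. We conclude by Theorem \ref{length}.
\end{proof}

\section*{Appendix}

We give here some explicit examples, which illustrate the results and their limits.

\medskip
\emph{Sums of local and fractional operators.} Let $L$ be as in Lemma \ref{classes}\,(b), and let $\theta$ be a direction in one of the nonlocal groups of variables. Then $\psi_\theta$ is not analytic at the origin, so $\ell(\psi_\theta)=\infty$ and density holds in every ball. This recovers the approximation on bounded sets for the translation invariant operators of \cite{DSV17,B17,DSV19,CDV19}, with approximating functions in $C_c^\infty(\R^n)$.

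\medskip
\emph{Three kernels with the singularity of the Caputo derivative.} Let $s\in(0,1)$, $H>0$, and
\[ K_1(t):=t^{-s}e^{-t},\qquad K_2(t):=t^{-s}\mathbf 1_{t<H},\qquad K_3(t):=\frac1{\Gamma(1+s)}\sum_{j\ge1}e^{-j^{1/s}t}.\]
All three are asymptotic to $t^{-s}$ as $t\to0$. The first is completely monotone with an absolutely continuous measure $\mu$, so density holds in every interval. For the second, the support of $\kappa$ has convex hull $[-H,0]$, so the critical length is $H$. For the third we have $\sum_jj^{-1/s}<\infty$, so density fails in every interval, however short. Thus the order of the operator does not decide density, even at small scales.

\medskip
\emph{Infinite memory with a finite critical length.} Let $Lu(x):=u(x)-\sum_{j\ge1}2^{-j}u(x-j)$. Then
\[ \psi(z)=\frac{2(1-e^{-iz})}{2-e^{-iz}} .\]
The poles are $2\pi\Z+i\log2$, the zeros are $2\pi\Z$, and $h_\pm(\psi)=0$. So $\ell(\psi)=1$, and on longer intervals the limits of stationary functions are exactly the $1$-periodic functions. The constraint is visible in the identity $Lu(x)-\frac12Lu(x-1)=u(x)-u(x-1)$.

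\medskip
\emph{The role of translation invariance.} Let $\alpha\in(0,2)$. Put $J(x,y)=J(y,x):=|y|^{-n-\alpha}$ when $|x|\le1$ and $|y|\ge2$, and $J(x,y):=|x-y|^{-n-\alpha}$ for all other pairs. This kernel is symmetric and comparable to $|x-y|^{-n-\alpha}$. Consider
\[ \mathcal Lu(x):=\mathrm{P.V.}\int_{\R^n}\big(u(x)-u(y)\big)J(x,y)\,dy,\]
and let $w\in C_c^\infty(B_1)$ be real and nonzero, with mean zero. Then $\mathcal Lw$ is bounded and vanishes outside $B_2$. It is not zero, because $\int w\,\mathcal Lw>0$. Every bounded solution of $\mathcal Lu=0$ in $B_2$ satisfies $\int_{B_2}u\,\mathcal Lw=0$. Hence Theorem \ref{main}\,(ii) does not extend to general kernels that depend on the point.

\end{document}
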